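\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\V}{{\bf V}}
\newcommand{\K}{{\bf K}}
\newcommand{\I}{{\bf I}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\en}[1]{\|#1\|_{*}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Small Eigenvalues, Atoms and Capacity for Large Random Vandermonde Matrices with Unit Complex Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the lower end of the spectrum of $\V^*\V$, where $\V$ is a random Vandermonde matrix with i.i.d. phases. For $N\times N$ matrices with uniform phases, the $k$--th smallest eigenvalue is shown to be $\exp(-(2+o(1))N/k)$ for $\sqrt N\ll k\ll N$, and this law fails for smaller $k$. The limit eigenvalue distribution gives $[0,\epsilon]$ a mass asymptotic to $2/\log(1/\epsilon)$. For every phase density and aspect ratio we prove that the limit distribution exists, that it is absolutely continuous on $(0,\infty)$, and we compute its atom at zero. This settles the conjecture of Tucci and Whiting on the atoms. Finally, the capacity of the square uniform Vandermonde channel at SNR $\gamma$ is shown to be $\log\gamma-2\log\log\gamma+\kappa+o(1)$ for a constant $\kappa$, so its gap to the i.i.d. Gaussian channel is unbounded.
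\end{abstract}

\section{Introduction}

Let $z_j=e^{-i\theta_j}$, $1\le j\le L$, be i.i.d. points of the unit circle $\TT$, which we call nodes. We assume that they have a density $p$ with respect to normalized arc length $m$, so that uniform phases correspond to $p=1$. The object of this paper is the $N\times L$ random Vandermonde matrix
\begin{equation}\label{eq:V}
\V:=\frac1{\sqrt N}\begin{pmatrix}1&\cdots&1\\ z_1&\cdots&z_L\\ \vdots&&\vdots\\ z_1^{N-1}&\cdots&z_L^{N-1}\end{pmatrix}
\end{equation}
when $L/N\to c\in(0,\infty)$. We write $\lambda_1\le\cdots\le\lambda_L$ for the eigenvalues of $\K:=\V^*\V$.

These matrices describe a linear antenna array with randomly placed users \cite{RD2} and the sampling of a bandlimited signal at random points \cite{NCV}. In both applications the performance at high signal to noise ratio (SNR) is decided by the eigenvalues close to zero.

The limit moments of $\K$ were found in \cite{NCV} and \cite{RD}. Tucci and Whiting \cite{TW} deduced that, for continuous $p$, there is a limit eigenvalue distribution and a limit capacity. From their simulations they conjectured that the limit has an atom at $0$ and no other atom. In the sequel \cite{TW2} they proved that $\lambda_1\le N^2e^{-C\sqrt N}$ with high probability in the square uniform case, and reported numerical evidence against an atom in that case. Moments say little about the origin, and it was pointed out in \cite{RD2} that the capacity beyond low SNR needs other methods. Recent work such as \cite{SU,CLZ} concerns the extreme singular values for deterministic nodes. We know of no earlier result on the conjecture, or on the number of small eigenvalues.

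Our main result (Theorem \ref{thm:small}) is that for $L=N$ and uniform phases
$$
\lambda_k=\exp\Big(-(2+o(1))\frac Nk\Big)\quad\text{in probability, for }\sqrt N\ll k\ll N,
$$
and that the limit measure $\mu_1$ satisfies
$$
\mu_1([0,\epsilon])\sim\frac{2}{\log(1/\epsilon)}\qquad(\epsilon\to0).
$$
So there is no atom, although the right side still exceeds $5\%$ at $\epsilon=10^{-16}$. The square Marchenko--Pastur law, by contrast, gives $[0,\epsilon]$ a mass of order $\sqrt\epsilon$. The singularity is reminiscent of the one found by Dyson \cite{Dyson} for a disordered chain, where the logarithm appears squared.

Two consequences follow. For every density $p$ the limit measure exists, has the atom $\int(p-1/c)_+\,dm$ at zero, and is otherwise absolutely continuous (Theorem \ref{thm:atom}). For uniform phases the capacity of the square channel is $\log\gamma-2\log\log\gamma+\kappa+o(1)$, and the capacity for all $c\le2$ and $\gamma\ge e$ is determined to within an absolute constant (Theorem \ref{thm:cap}).

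The proofs rest on an electrostatic description of $\det(e^{-T}\I+\K)$. Up to a small error, it is the largest value of $\det\K$ that can be reached by moving some of the nodes, if each move costs a factor $e^{-T}$. This optimization problem is driven by the large scale fluctuations of the nodes, and Brownian scaling then forces the constant $2$.

The paper is organized as follows. Section \ref{sec:ess} collects notation and known facts. Section \ref{sec:det} proves matching upper and lower bounds for the log determinant. The small eigenvalues are treated in Section \ref{sec:small}, the limiting measure in Section \ref{sec:atom} and the capacity in Section \ref{sec:cap}. Conclusions are in Section \ref{sec:conc}, and two lemmas are proved in the appendices.

\section{Random Matrix and Energy Essentials}\label{sec:ess}

Logarithms are natural. The letter $C$ and the symbol $O(\cdot)$ stand for absolute constants, and $\Delta(z):=\prod_{i<j}(z_j-z_i)$. The norm of $L^q(m)$ is $\|\cdot\|_q$, and $L^2_0$ is the space of real functions in $L^2(m)$ with mean zero. When convenient we identify $\TT$ with $\mathbb R/\mathbb Z$.

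\subsection{Eigenvalue Counts}

We take the following result from \cite{RD} and \cite[Theorem 4]{TW}.

\begin{theorem}\label{thm:known}
Let $p$ be continuous and $L/N\to c$. The expected empirical eigenvalue distribution of $\K$ converges weakly to the unique probability measure on $[0,\infty)$ whose $n$--th moment is, for every $n\geq1$,
$$
\sum_{\rho}K_{\rho,u}\,c^{|\rho|-1}\int p^{|\rho|}\,dm .
$$
Here $\rho$ runs over the partitions of $\{1,\ldots,n\}$, $|\rho|$ is the number of blocks, and $K_{\rho,u}\in(0,1]$ depends only on $\rho$.
\end{theorem}

For $p=1$ we call this measure $\mu_c$. We will often use \emph{interlacing}: if a row or a column is appended to a matrix, the number of its singular values above a given level increases by $0$ or $1$. In particular, changing one node changes $\#\{k:\lambda_k\le t\}$ by at most $1$. McDiarmid's inequality then gives
\begin{equation}\label{eq:conc}
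\mathbb P\big(\big|\#\{k:\lambda_k\le t\}-\E\,\#\{k:\lambda_k\le t\}\big|\ge u\big)\le2e^{-2u^2/L}.
\end{equation}

\subsection{Logarithmic Energy}

Let $\omega:=\sum_j\delta_{z_j}$. For real measures on $\TT$, with a function $h$ read as $h\,dm$, put $\hat\sigma(k):=\int z^{-k}d\sigma$ and
$$
\langle\sigma,\sigma'\rangle:=\mathrm{Re}\sum_{k\ge1}\frac{\hat\sigma(k)\overline{\hat\sigma'(k)}}{k},\qquad \en\sigma^2:=\langle\sigma,\sigma\rangle .
$$
Constants have zero energy. The Poisson kernel operator $P_t$ multiplies $\hat\sigma(k)$ by $e^{-t|k|}$. It is symmetric for $\langle\cdot,\cdot\rangle$ and contracts $\en\cdot$, $\|\cdot\|_1$ and $\|\cdot\|_2$. For $\alpha,\beta\in\TT$,
\begin{equation}\label{eq:log}
\langle\delta_\alpha,P_t\delta_\beta\rangle=-\log|1-e^{-t}\bar\alpha\beta| .
\end{equation}
Since $ke^{-2tk}\le1/(2t)$, for $h\in L_0^2$ and periodic $F$ of bounded variation we have
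\begin{equation}\label{eq:smooth}
\|P_th\|_2^2\le t^{-1}\en h^2,\qquad \en{P_t\,dF}^2\le Ct^{-1}\|F\|_2^2 .
\end{equation}

For real $f\in L^2(m)$ and $T>0$ define
\begin{align}
G(f,T)&:=\inf_{\sigma\in L^2_0}\Big\{\en{f+\sigma}^2+\frac T2\|\sigma\|_1\Big\},\nonumber\\
D(f,T)&:=\en f^2-G(f,T)=\sup_{\sigma\in L^2_0}\Big\{-2\langle f,\sigma\rangle-\en\sigma^2-\frac T2\|\sigma\|_1\Big\}.\label{eq:D}
\end{align}
Thus $D$ is the net gain from rearranging the charge $f$ at a price $T$ per unit of charge moved. The definitions and the triangle inequality give
\begin{gather}
D(sf,sT)=s^2D(f,T)\quad(s>0),\qquad G(f,T')\ge\frac{T'}{T}G(f,T)\quad(0<T'\le T),\label{eq:scale}\\
\big|\sqrt{G(f+h,T)}-\sqrt{G(f,T)}\big|\le\en h,\qquad |G(f+h,T)-G(f,T)|\le\frac T2\|h\|_2\quad(h\in L_0^2).\label{eq:lip}
\end{gather}

Fix a large absolute constant $T_0$. We call $(N,T,y)$ \emph{admissible} if
$$
T_0\le T\le N,\qquad \tfrac13\sqrt T\le Ny\le\sqrt T .
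$$

\begin{lemma}\label{lem:split}
Let $(N,T,y)$ be admissible and let $h$ be a random real function with $\E|\hat h(k)|^2\le\delta^2Ne^{-yk}$ for $k\ge1$. Then $h=\hat h(0)+h_1+h_2$ with $h_1,h_2\in L_0^2$ and
$$
\frac T2\,\E\|h_1\|_2\le\delta N,\qquad \E\en{h_2}^2\le C\delta^2N\log T .
$$
In particular $\E\,G(h,T)\le CN\log T$ if $\delta=1$.
\end{lemma}

\begin{proof}
Let $h_1$ carry the frequencies $1\le|k|\le k_0:=N/T^2$. Then $\E\|h_1\|_2^2\le2\delta^2Nk_0$. Also $\sum_{k>k_0}e^{-yk}/k\le C+\log(1/(yk_0))\le C\log T$. For the last claim take $\sigma=-h_1$.
\end{proof}

\section{The Log Determinant}\label{sec:det}

In this Section and the next, $L=N$ and the phases are uniform. Then $\det\K=N^{-N}|\Delta(z)|^2>0$ a.s. We study
$$
\Lambda_N(T):=\log\det(\I+e^{-T}\K^{-1})=\sum_{k=1}^N\log\Big(1+\frac{e^{-T}}{\lambda_k}\Big).
$$

\begin{theorem}\label{thm:det}
For admissible $(N,T,y)$,
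$$
\E\,\big|\Lambda_N(T)-D(P_y\omega,T)\big|\le CNT^{-1/4}\log T .
$$
\end{theorem}

The two halves of the proof occupy the next two subsections. Throughout, $f:=P_y\omega$. Since $\E|\hat\omega(k)|^2=N$ for $k\ge1$, Lemma \ref{lem:split} gives
\begin{equation}\label{eq:apriori}
\E\,G(f,T)\le CN\log T .
\end{equation}

\subsection{Upper Bound}

For $R\subset\{1,\ldots,N\}$ with $r$ elements, let $\K^R$ be $\K$ with the rows and columns in $R$ deleted. Then
$$
e^{\Lambda_N(T)}=\sum_Re^{-Tr}\,\frac{\det\K^R}{\det\K}.
$$
The entries of $N\K$ are values of a projection kernel of rank $N$. The usual integration formula for such kernels \cite[Ch.~5]{Mehta} says that $\det\K^R$ is $N^r/r!$ times the integral of $\det\K$ over the nodes $z_j$, $j\in R$, with respect to $m$. Hence
\begin{equation}\label{eq:move}
\frac{\det\K^R}{\det\K}\le\frac{N^r}{r!}\max_w\frac{|\Delta(w)|^2}{|\Delta(z)|^2},
\end{equation}
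where $w\in\TT^N$ agrees with $z$ outside $R$.

We separate long and short distances by smearing the charges, a classical device for Coulomb systems \cite{Onsager}. Let $q=e^{-2y}$ and, for $u\in\TT$,
$$
\psi(u):=\log\frac{|1-qu|^2}{q|1-u|^2}=2y+\sum_{k\ne0}\frac{1-q^{|k|}}{|k|}u^k .
$$
We have $\psi\ge0$ because $|1-qu|^2=(1-q)^2+q|1-u|^2$. Under $m$, the mean of $\psi$ is $2y$ and its variance is at most $2\sum_{k\geq1}\min(2y,1/k)^2\le Cy$. With $\omega_w=\sum_j\delta_{w_j}$, equation (\ref{eq:log}) gives
$$
\log|\Delta(w)|^2=-\en{P_y\omega_w}^2-\sum_{i<j}\psi(w_i\bar w_j)+\text{a constant depending only on $N$ and $y$}.
$$
Put $\xi_j:=\sum_{i\ne j}\psi(z_i\bar z_j)$, $U:=T^{3/4}$, $J:=\sum_j(\xi_j-U)_+$ and $T':=T-U-2\log T$. For $w$ as in (\ref{eq:move}), the function $\sigma=P_y(\omega_w-\omega)$ lies in $L_0^2$ and $\|\sigma\|_1\le2r$. Since $\psi\ge0$,
$$
\log\frac{|\Delta(w)|^2}{|\Delta(z)|^2}\le\en f^2-\en{f+\sigma}^2+\sum_{j\in R}\xi_j\le D(f,T')+T'r+Ur+J .
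$$
Now sum over $R$, using $\sum_r\binom Nr\frac{N^r}{r!}T^{-2r}\le\sum_r\big((N/T)^r/r!\big)^2\le e^{2N/T}$. Together with (\ref{eq:scale}) this yields
$$
\Lambda_N(T)\le D(f,T')+J+\frac{2N}T\le D(f,T)+2T^{-1/4}G(f,T)+J+\frac{2N}T .
$$
Each $\xi_j$ is a sum of $N-1$ i.i.d. terms, so $\E\xi_j\le2\sqrt T\le U/2$ and $\mathrm{Var}\,\xi_j\le C\sqrt T$. The inequality $(x-u)_+\le x^2/(4u)$ gives $\E J\le CNT^{-1/4}$. By (\ref{eq:apriori}), the upper half of Theorem \ref{thm:det} follows.

\subsection{Lower Bound}

A good $\sigma$ in (\ref{eq:D}) may ask us to remove charge from places where there are no nodes. The next Lemma allows this. Positive charges are realized as new nodes inside the disc, and negative charges as poles of rational functions. Rational functions are a known tool for bounding singular values of structured matrices \cite{BT}, and so is completion to a square matrix \cite{CLZ}.

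\begin{lemma}\label{lem:cauchy}
Let $N$ and $L$ be arbitrary and let $z_1,\ldots,z_L\in\TT$ be distinct. Let $\eta=\sum_{i=1}^s\delta_{\beta_i}-\sum_{i=1}^r\delta_{\alpha_i}$, where $\alpha_i,\beta_i\in\TT$ and $L+s=N+r$. Then for $t>0$ and $T\ge0$,
$$
\log\det(\I+e^T\K)\ge(L-r)T+\log\frac{|\Delta(z)|^2}{N^L}-2\langle\omega,P_t\eta\rangle-\en{P_t\eta}^2-\frac1N\sum_{i=1}^rP_t\omega(\alpha_i).
$$
\end{lemma}

\noindent The proof is in Appendix \ref{app:cauchy}.

Return to $L=N$. Let $G_1:=G(f,T)+1$ and choose $\sigma\in L_0^2$ with $\en{f+\sigma}^2+\frac T2\|\sigma\|_1\le G_1$. Put $g:=P_{y/2}\sigma$. Its positive and negative parts $g_\pm$ have the same integral. Let $r$ be the integer part of this integral, so that $r\le\frac12\|\sigma\|_1\le G_1/T$. For $1\le i\le r$, let $\beta_i$ and $\alpha_i$ be the first points $x\in[0,1]$ at which $\int_0^xg_+$ and $\int_0^xg_-$, respectively, reach $i$. The measures
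$$
\zeta_+:=\sum_i\delta_{\beta_i}-g_+,\qquad \zeta_-:=\sum_i\delta_{\alpha_i}-g_-
$$
have distribution functions with values in $[-1,0]$. So $\zeta:=\zeta_+-\zeta_-$ equals $dF$ for a periodic $F$ with $|F|\le1$, and $\en{P_{y/4}\zeta}^2\le C/y$ by (\ref{eq:smooth}).

Apply Lemma \ref{lem:cauchy} with $t=y/2$ and $\eta=g+\zeta$, so that $P_t\eta=P_y\sigma+P_{y/2}\zeta$. Writing $u:=P_{y/2}\omega-N$, we get
\begin{equation}\label{eq:lower}
\Lambda_N(T)\ge\big[-2\langle f,\sigma\rangle-\en{P_y\sigma}^2-Tr\big]-2\langle\omega+P_y\sigma,P_{y/2}\zeta\rangle-\en{P_{y/2}\zeta}^2-r-\frac1N\sum_iu(\alpha_i).
\end{equation}
The bracket is at least $D(f,T)-1$. We bound the other terms by quantities that do not depend on the choice of $\sigma$, recalling that $1/y\le3NT^{-1/2}$.

For the inner product, move $P_{y/4}$ to the left and note that
$$
P_{y/4}(\omega+P_y\sigma)=P_{5y/4}(f+\sigma)+(P_{y/4}-P_{9y/4})\omega .
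$$
The norm $Z:=\en{(P_{y/4}-P_{9y/4})\omega}$ satisfies $\E Z^2\le N\sum_{k\geq1}2ye^{-yk/2}\le4N$. So the inner product is at most $Cy^{-1/2}(\sqrt{G_1}+Z)$. By (\ref{eq:apriori}) this has mean at most $CNT^{-1/4}\sqrt{\log T}$. The next two terms in (\ref{eq:lower}) are bounded by $C/y$ and $G_1/T$.

For the last term, $u$ has mean zero, so $\sup|u|\le\|u'\|_1$. Integrating by parts against $\zeta_-$ gives
$$
\sum_iu(\alpha_i)\le\|u\|_2\|g\|_2+2\|u'\|_1 .
$$
Since $g=P_{y/2}(f+\sigma-N)-P_yu$, equation (\ref{eq:smooth}) gives $\|g\|_2\le\sqrt{2G_1/y}+\|u\|_2$. By Parseval's identity, $\E\|u\|_2^2\le2N/y$ and $\E\|u'\|_2^2\le CN/y^3$. The resulting bound for $N^{-1}\sum_iu(\alpha_i)$ therefore has mean at most
$$
Cy^{-1}\sqrt{\log T}+CN^{-1/2}y^{-3/2}\le CNT^{-1/2}\sqrt{\log T}.
$$
This completes the proof of Theorem \ref{thm:det}. \qed

\section{The Brownian Bridge and the Small Eigenvalues}\label{sec:small}

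\subsection{Gaussian Approximation}

Let $W$ be real white noise on $(\TT,m)$, so that $\hat W(k)$, $k\ge1$, are independent standard complex Gaussians. Put
$$
B:=-\sum_{k\ne0}\frac{\hat W(k)}{|k|}z^k,\qquad \cD(\tau):=\sup_{\sigma\in L_0^2}\Big\{\int B\sigma\,dm-\en\sigma^2-\frac\tau2\|\sigma\|_1\Big\}.
$$
The Fourier coefficients show that $B/2\pi$ is distributed as a standard Brownian bridge minus its average. The Brownian bridge was first related to these matrices in \cite{TW2}. We have $-2\langle P_yW,\sigma\rangle=\int B\,P_y\sigma\,dm$, and smoothing $\sigma$ can only reduce the two penalties in (\ref{eq:D}). Since $P_y\sigma\to\sigma$ in $L^2$, it follows that
\begin{equation}\label{eq:mono}
0\le D(P_yW,\tau)\uparrow\cD(\tau)\qquad\text{as }y\downarrow0 .
\end{equation}

\begin{lemma}\label{lem:couple}
For admissible $(N,T,y)$, one can couple $\omega$ and $W$ so that
$$
\E|\hat\omega(k)-\sqrt N\hat W(k)|^2\le CNT^{-1/5}(1+y^2k^2)\qquad\text{for all }k\ge1 .
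$$
\end{lemma}

\noindent The proof is in Appendix \ref{app:couple}.

\begin{theorem}\label{thm:gauss}
The expectation $\E\cD(\tau)$ is finite for all $\tau>0$. Uniformly for $T_0\le T\le N$,
\begin{equation}\label{eq:master}
N^{-1}\E\Lambda_N(T)=\E\cD(T/\sqrt N)+O(T^{-1/11}).
\end{equation}
Moreover, for fixed $\tau>0$, $N^{-1}\Lambda_N(\tau\sqrt N)$ converges in distribution to $\cD(\tau)$.
\end{theorem}

\begin{proof}
Let $(N,T,y)$ be admissible, $\tau=T/\sqrt N$, $f=P_y\omega$ and $\tilde f=\sqrt NP_yW$. Under the coupling of Lemma \ref{lem:couple}, Lemma \ref{lem:split} applies to $h=f-\tilde f$ with $\delta=CT^{-1/10}$. It also applies to $\tilde f$ with $\delta=1$. By (\ref{eq:lip}),
$$
|G(f,T)-G(\tilde f,T)|\le\frac T2\|h_1\|_2+2\sqrt{G(\tilde f,T)}\,\en{h_2}+\en{h_2}^2,
$$
and the right side has mean at most $CNT^{-1/10}\log T$. Also $\E\en f^2=\E\en{\tilde f}^2$. Theorem \ref{thm:det} and (\ref{eq:scale}) now give
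\begin{equation}\label{eq:premaster}
N^{-1}\E\Lambda_N(T)=\E D(P_yW,\tau)+O(T^{-1/11}).
\end{equation}

To remove $y$, put $N_j=4^jN$, $T_j=2^jT$ and $y_j=\sqrt{T_j}/N_j$ for $j\ge0$. All the pairs $(N_j,T_j)$ have the same $\tau$, and both $(N_j,T_j,y_j)$ and $(N_j,T_j,y_{j+1})$ are admissible. By (\ref{eq:premaster}),
$$
|\E D(P_{y_{j+1}}W,\tau)-\E D(P_{y_j}W,\tau)|\le CT_j^{-1/11}.
$$
Summing over $j$ and using (\ref{eq:mono}) proves finiteness and (\ref{eq:master}).

If $\tau$ is fixed and $y=\sqrt T/N$, then $\E\big|\en f^2-\en{\tilde f}^2\big|\le CNT^{-1/10}\log(1/y)=o(N)$ by the Cauchy--Schwarz inequality. Hence $\E|N^{-1}\Lambda_N(T)-D(P_yW,\tau)|\to0$, and (\ref{eq:mono}) gives the last claim.
\end{proof}

\subsection{The Law of the Small Eigenvalues}

Define
$$
\Phi(T):=\int\log(e^{-T}+t)\,d\mu_1(t),\qquad M(T):=-\Phi'(T)=\int\frac{d\mu_1(t)}{1+e^Tt}.
$$

\begin{theorem}\label{thm:small}
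Let $L=N$ and let the phases be uniform.
\begin{enumerate}
\item[(i)] The limit $\kappa:=\lim_{\tau\to0}\big(\E\cD(\tau)+2\log\tau\big)$ exists and is finite. As $T\to\infty$,
$$
\Phi(T)=-2\log T+\kappa+O(T^{-1/11}).
$$
\item[(ii)] Both $M(T)$ and $\mu_1([0,e^{-T}])$ equal $\frac2T\big(1+O(T^{-1/22})\big)$ as $T\to\infty$.
\item[(iii)] If $T=T(N)\to\infty$ and $T/\sqrt N\to0$, then $\frac TN\,\#\{k:\lambda_k\le e^{-T}\}\to2$ in probability.
\item[(iv)] If $k/\sqrt N\to\infty$ and $k/N\to0$, then $\frac kN\log\lambda_k\to-2$ in probability.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi_N$ and $M_N$ be defined like $\Phi$ and $M$, with the expected empirical distribution of $\K$ in place of $\mu_1$. Since $\int\log|1-z|\,dm=0$, we have $\E\log\det\K=-N\log N$, as noted in \cite{TW2}. With $H(\tau):=\E\cD(\tau)+2\log\tau$, equation (\ref{eq:master}) therefore reads
\begin{equation}\label{eq:H}
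\Phi_N(T)+2\log T=H(T/\sqrt N)+O(T^{-1/11}).
\end{equation}

(i) Fix $T\ge T_0$ and let $N\to\infty$. Then $\Phi_N(T)\to\Phi(T)$, by Theorem \ref{thm:known} and because all the measures have first moment $1$. The function $\E\cD$ is monotone, and the ratio of consecutive values of $T/\sqrt N$ tends to $1$. So (\ref{eq:H}) shows that the upper and lower limits of $H$ at $0$ both lie within $CT^{-1/11}$ of $\Phi(T)+2\log T$. As $T$ is arbitrary, they are equal, and (i) follows.

(ii) The function $M$ is decreasing, so for $0<\delta\le\frac12$,
\begin{equation}\label{eq:convex}
\frac{\Phi(T)-\Phi(T+\delta T)}\delta\le TM(T)\le\frac{\Phi(T-\delta T)-\Phi(T)}\delta .
\end{equation}
By (i), both sides are $2+O(\delta+T^{-1/11}/\delta)$. Take $\delta=T^{-1/22}$. Next, comparing integrands gives, for $u>0$,
\begin{equation}\label{eq:sandwich}
M(T+u)-e^{-u}\le\mu_1([0,e^{-T}])\le(1+e^{-u})M(T-u).
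\end{equation}
Take $u=2\log T$.

(iii) By (\ref{eq:H}) and (i), $\Phi_N(T)+2\log T\to\kappa$ along every such sequence $T(N)$. Use (\ref{eq:convex}) for $\Phi_N$ and $M_N$ with $\delta$ fixed, and then let $\delta\to0$. This gives $TM_N(T)\to2$ along every such sequence. The analogue of (\ref{eq:sandwich}) shows that the expected count is $(2+o(1))N/T$. Since $N/T\gg\sqrt N$, equation (\ref{eq:conc}) completes the proof.

(iv) Apply (iii) with $T=(2\pm\epsilon)N/k$.
\end{proof}

\begin{remark}
The lower restriction on $k$ is sharp. Suppose that (iv) held along a sequence $k\le a\sqrt N$. Then $N^{-1}\Lambda_N(\sqrt N/a)\ge1-o(1)$ with high probability, so $\cD(1/a)\ge1$ a.s. by Theorem \ref{thm:gauss}. But $\cD(\tau)=0$ whenever $\max B-\min B\le\tau$, and this event has positive probability.
\end{remark}

\section{Existence and Atoms of the Limiting Measure}\label{sec:atom}

We now allow any aspect ratio and any density, including those for which the limit moments are infinite.

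\begin{theorem}\label{thm:atom}
Let $p$ be any probability density on $\TT$ and let $L/N\to c\in(0,\infty)$. Almost surely, the empirical eigenvalue distribution of $\K$ converges weakly to
\begin{equation}\label{eq:mix}
\mu_{c,p}:=\int_{\{p>0\}}\mu_{cp(z)}\,p(z)\,dm(z).
\end{equation}
On $(0,\infty)$ this measure is absolutely continuous, with density at most $(1+1/c)/t$. At the origin,
$$
\mu_{c,p}(\{0\})=\int\Big(p-\frac1c\Big)_+dm .
$$
\end{theorem}

A mixture formula of the type (\ref{eq:mix}) was obtained from the moments in \cite{NC}. Absolute continuity for random Toeplitz matrices was proved by spectral averaging in \cite{SV}. Here it comes from the fact that the matrices of different sizes are nested.

\begin{proof}
\emph{Step 1: Absolute continuity.} Fix $c$ and $p$, and suppose that the expected empirical distribution converges to a measure $\mu$ whenever $L/N\to c$. Let $n(t):=c\,\mu((t,\infty))$. For $a>1$, the matrix $\sqrt N\V$ is a submatrix of the corresponding unnormalized matrix of size $\lfloor aN\rfloor\times\lfloor aL\rfloor$. Count the squared singular values above $atN$ for both matrices, and divide by $N$. If $t$ and $at$ are continuity points of $n$, interlacing gives
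$$
a\,n(t)\le n(at)+(a-1)(1+c).
$$
Hence $0\le n(t)-n(at)\le(a-1)(1+c)$. Continuity points are dense, so $n$ is locally Lipschitz on $(0,\infty)$, with $|n'(t)|\le(1+c)/t$ a.e.

\emph{Step 2: Convergence.} Put $n_c(t):=c\,\mu_c((t,\infty))$ and $n_0:=0$. By interlacing and Step 1,
\begin{equation}\label{eq:lipc}
0\le n_{c'}(t)-n_c(t)\le c'-c\qquad(0\le c\le c',\ t>0).
\end{equation}
If $p$ is continuous, the measure (\ref{eq:mix}) has the moments in Theorem \ref{thm:known}. Hence, for all $t>0$,
\begin{equation}\label{eq:count}
N^{-1}\E\,\#\{k:\lambda_k>t\}\to\int n_{cp(z)}(t)\,dm(z).
\end{equation}
For general $p$, take a continuous density $\tilde p$ with $\|p-\tilde p\|_1\le\epsilon$. Couple the two sets of nodes so that each pair differs with probability at most $\epsilon$. By interlacing and (\ref{eq:lipc}), replacing $p$ by $\tilde p$ changes each side of (\ref{eq:count}) by at most $(c+o(1))\epsilon$. So (\ref{eq:count}) holds for $p$, and Step 1 applies to $\mu_{c,p}$. Almost sure convergence follows from (\ref{eq:conc}) and the Borel--Cantelli Lemma.

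\emph{Step 3: The atom.} Theorem \ref{thm:small}(ii) gives $n_1(0+)=1$. Then (\ref{eq:lipc}) gives $n_c(0+)\ge\min(c,1)$. The reverse inequality holds because $\V$ has rank at most $\min(L,N)$. Therefore $\mu_{c,p}((0,\infty))=\int\min(p,1/c)\,dm$.
\end{proof}

\begin{example}
For $c=1$ the atom is $\frac12\|p-1\|_1$, the total variation distance from the phase distribution to the uniform one. So for square matrices the conjecture of \cite{TW} is true for every density except the uniform one, for which it is false. For the density $p=\log(\pi/|\theta|)$ simulated in \cite{TW}, the atom is $\int_0^{1/e}(\log(1/x)-1)\,dx=1/e$.
\end{example}

\section{Capacity of the Vandermonde Channel}\label{sec:cap}

Let the phases be uniform. As in \cite{TW}, the capacity per receive dimension at SNR $\gamma$ is
$$
\cC_c(\gamma):=\lim_{N\to\infty}\frac1N\E\log\det(\I+\gamma\K)=c\int\log(1+\gamma t)\,d\mu_c(t).
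$$

\subsection{High SNR}

For a square matrix with i.i.d. Gaussian entries of variance $1/N$, the capacity is $\log\gamma-1+o(1)$ and the minimum mean squared error is asymptotic to $\gamma^{-1/2}$ \cite{TV}. For the square Vandermonde matrix this error is $M(\log\gamma)$. By Theorem \ref{thm:small}(ii) it decays only like $2/\log\gamma$. The capacity behaves as follows.

\begin{theorem}\label{thm:cap}
As $\gamma\to\infty$,
\begin{equation}\label{eq:cap1}
\cC_1(\gamma)=\log\gamma-2\log\log\gamma+\kappa+O\big((\log\gamma)^{-1/11}\big).
\end{equation}
Moreover, uniformly for $0<c\le2$ and $\gamma\ge e$,
\begin{equation}\label{eq:capc}
\cC_c(\gamma)=\min(c,1)\log\gamma+2\log\Big(|1-c|+\frac1{\log\gamma}\Big)+O(1).
\end{equation}
\end{theorem}

\begin{proof}
Let $T=\log\gamma$ and $a=|1-c|$. Since $\cC_1(\gamma)=T+\Phi(T)$, equation (\ref{eq:cap1}) is Theorem \ref{thm:small}(i).

One extra column changes $\log\det(\I+\gamma\K)$ by at most $\log(1+\gamma)$, so $|\cC_c-\cC_1|\le a(T+1)$. This proves (\ref{eq:capc}) when $aT\le1$. By the rank bound, $\cC_c(e^T)-\min(c,1)T$ is nonincreasing in $T$. Comparing with $T=1/a$ gives the upper bound in (\ref{eq:capc}) when $aT>1$. It remains to prove, for $a>0$, that
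\begin{equation}\label{eq:need}
\cC_c(e^T)\ge\min(c,1)T+2\log a-C .
\end{equation}

We build $\eta$ for Lemma \ref{lem:cauchy} from a queue. Extend $\omega$ periodically to $\mathbb R$. Let $A$ be a right continuous integer valued function with $dA=\omega-d\lfloor Nx\rfloor$, so that $A(x+1)=A(x)+L-N$. Put $S(x):=\min_{v\le x}A(v)$ if $L<N$, and $S(x):=\max_{v\le x}A(v)$ if $L>N$. The extremum is attained in $[x-1,x]$. Then $\eta:=-dS$ is a measure on $\TT$ of total mass $N-L$. If $L<N$ it is a sum of unit masses, and $r=0$. If $L>N$ it consists of negative unit masses at $r=L-N$ of the nodes. We have $\omega+\eta-Nm=dF$, where $F:=A-S+\lfloor Nx\rfloor-Nx$ is periodic and
$$
|F(x)|\le2+\sup_{0\le v\le1}\pm\big(\omega((x-v,x])-Nv\big).
$$
The sign is $+$ if $L<N$ and $-$ if $L>N$.

Let $\Pi$ be a Poisson process of rate $L$. For large $N$, the events $\Pi(1)\ge L$ and $\Pi(1)\le L$ each have probability at least $1/3$. The supremum above is monotone in the set of points. So its tail is at most three times that of $\sup_v\pm(\Pi(v)-Nv)$. For $\vartheta=a/3$ and large $N$,
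$$
L(e^{\pm\vartheta}-1)\mp\vartheta N\le L\vartheta^2-\vartheta|N-L|\le0,
$$
so $\exp(\pm\vartheta(\Pi(v)-Nv))$ is a supermartingale. The tail at level $u$ is therefore at most $3e^{-au/3}$, and $\E\|F\|_2^2\le C/a^2$. With $y:=1/(a^2N)$, equation (\ref{eq:smooth}) gives $\E\en{P_y(\omega+\eta)}^2\le CN$.

Apply Lemma \ref{lem:cauchy} with $t=2y$. We have
$$
-2\langle\omega,P_{2y}\eta\rangle-\en{P_{2y}\eta}^2\ge\en{P_y\omega}^2-\en{P_y(\omega+\eta)}^2,
$$
and $\E\en{P_y\omega}^2=-L\log(1-e^{-2y})\ge-L\log(2y)$. The sum subtracted at the end of the Lemma is at most $N^{-1}\sum_jP_{2y}\omega(z_j)$, whose mean is $\frac LN(L-1+\coth y)\le CN$. Since $\E\log|\Delta(z)|=0$,
$$
\E\log\det(\I+e^T\K)\ge\min(L,N)T+2L\log a-CN .
$$
Finally $c\log a\ge\log a-a\log(1/a)\ge\log a-1$, and (\ref{eq:need}) follows.
\end{proof}

\subsection{The $d$--fold Matrices}

The matrix $\V^{(d)}$ of \cite{NCV}, which models sampling in $d$ dimensions, has $N^d$ rows. Each of its $L$ independent columns is the tensor product of $d$ independent columns of the form (\ref{eq:V}), with uniform phases. When $L/N^d\to c$, the limit moments of its Gram matrix are $\sum_\rho K_{\rho,u}^dc^{|\rho|-1}$ \cite{NCV}. They are bounded by those for $d=1$, so Carleman's condition yields a limit measure $\mu_c^{(d)}$ as in \cite{TW}.

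\begin{theorem}
For all $d\ge1$ and $c,\gamma>0$ we have $c\int\log(1+\gamma t)\,d\mu_c^{(d)}(t)\ge\cC_c(\gamma)$. The measure $\mu_c^{(d)}$ has mass exactly $(1-1/c)_+$ at $0$ and is absolutely continuous on $(0,\infty)$.
\end{theorem}

\begin{proof}
Put $n=N^{d-1}$. Let $\V^{(d)}$ have $jn$ columns, let $\V$ be independent of it with $s$ columns, and set
$$
g(j,s):=\E\log\det\big(\I+\gamma\V^{(d)}\V^{(d)*}+\gamma\V\V^*\otimes\I_n\big).
$$
The gain in $\log\det$ from adding a positive semidefinite matrix decreases when the matrix to which it is added grows. Increasing $s$ by one adds $n$ terms $\gamma ww^*$. By using a randomly shifted regular grid in the last $d-1$ coordinates, each $w$ can be taken to be distributed as a column of $\V^{(d)}$. So the expected gain is at most $n$ times that of one further column of $\V^{(d)}$. This in turn is at most the expected gain from the previous $n$ columns. Thus, for $j\ge1$,
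$$
g(j,s+1)-g(j+1,s)\le\varepsilon(j,s):=2g(j,s)-g(j-1,s)-g(j+1,s).
$$
Here $\varepsilon\ge0$ by concavity, and $\sum_{j\ge1}\varepsilon(j,s)\le n\log(1+\gamma)$ by telescoping. Let $S=\lfloor cN\rfloor$. Sum the inequality along the diagonal from $(j,S)$ to $(j+S,0)$, and average over $1\le j\le\sqrt N$. For fixed $c$ and $\gamma$ the total error is $o(N^d)$. Shifting the first index by $j$ also changes $g$ by $o(N^d)$. Hence $g(0,S)\le g(S,0)+o(N^d)$, which is the first claim.

Dividing by $\log\gamma$ and letting $\gamma\to\infty$ gives $\mu_c^{(d)}((0,\infty))\ge\mu_c((0,\infty))=\min(1,1/c)$. The rank gives the reverse inequality. Step 1 of Theorem \ref{thm:atom} applies with $N^d$ in place of $N$, the larger matrix having $\lfloor a^{1/d}N\rfloor^d$ rows.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have found the atoms of the limit measure for every phase density and shown that it has no singular continuous part. In the square uniform case, the apparent atom at zero is a singularity of size $2/\log(1/\epsilon)$. The same law counts the eigenvalues of the finite matrix down to $\epsilon=e^{-o(\sqrt N)}$. It costs $2\log\log\gamma$ in capacity, and this loss saturates at $2\log(1/|1-c|)$ when $c\ne1$.

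Some questions remain open. We have not evaluated $\kappa$, and the exponents $1/11$ and $1/22$ are unlikely to be optimal. For $d\ge2$ we do not know whether the capacity loss at $c=1$ stays bounded as $\gamma\to\infty$.

\appendices

\section{The Proof of Lemma \ref{lem:cauchy}}\label{app:cauchy}

\begin{proof}
Let $n=N+r=L+s$. For points $u_1,\ldots,u_n$ of the open unit disc, the Malmquist--Takenaka functions
$$
\phi_i(z):=\frac{\sqrt{1-|u_i|^2}}{1-\bar u_iz}\prod_{l<i}\frac{z-u_l}{1-\bar u_lz}
$$
are orthonormal in the Hardy space $H^2$. If the $u_i$ are distinct, they span the same space as the kernels $1/(1-\bar u_iz)$. Cauchy's formula states that
$$
\Big|\det\Big[\frac1{1-\bar u_ix_j}\Big]\Big|=\frac{|\Delta(u)\Delta(x)|}{\prod_{i,j}|1-\bar u_ix_j|},
$$
and for $x=u$ this is the Gram determinant of the kernels. Therefore, for $x_1,\ldots,x_n$ in the closed disc,
\begin{equation}\label{eq:MT}
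|\det[\phi_i(x_j)]|^2=|\Delta(x)|^2\,\frac{\prod_{i,l}|1-\bar u_iu_l|}{\prod_{i,j}|1-\bar u_ix_j|^2}.
\end{equation}
By continuity this also holds when some $u_i$ coincide.

Put $a_i=e^{-t}\alpha_i$ and $b_i=e^{-t}\beta_i$. Again by continuity, we may assume that the $b_i$ are distinct. Take $u=(0,\ldots,0,a_1,\ldots,a_r)$ and $x=(z_1,\ldots,z_L,b_1,\ldots,b_s)$, and index the rows of $[\phi_i(x_j)]$ by $j$. The first $N$ functions are $1,z,\ldots,z^{N-1}$. So the first $L$ rows form the matrix $\sqrt N\,(\V^{\top},\Y)$, where the $i$--th column of the $L\times r$ matrix $\Y$ has squared norm
$$
\pi_i:=\frac1N\sum_j\frac{1-|a_i|^2}{|1-\bar a_iz_j|^2}=\frac1NP_t\omega(\alpha_i).
$$
By Bessel's inequality, the Gram matrix of the last $s$ rows is at most $[1/(1-b_i\bar b_l)]$. The determinant of the latter is $|\Delta(b)|^2/\prod_{i,l}|1-b_i\bar b_l|$. Fischer's inequality and (\ref{eq:MT}), together with $|z_j-b_i|=|1-\bar b_iz_j|$, now give
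$$
\det(\overline\K+\Y\Y^*)\ge\frac{|\Delta(z)|^2}{N^L}\cdot\frac{\prod_{i,j}|1-\bar b_iz_j|^2}{\prod_{i,j}|1-\bar a_iz_j|^2}\cdot\frac{\prod_{i,l}|1-\bar a_ia_l|\prod_{i,l}|1-\bar b_ib_l|}{\prod_{i,l}|1-\bar a_ib_l|^2}.
$$
By (\ref{eq:log}), the second factor is $\exp(-2\langle\omega,P_t\eta\rangle)$ and the third is $\exp(-\en{P_t\eta}^2)$.

On the other hand,
$$
e^{LT}\det(\overline\K+\Y\Y^*)\le\det(\I+e^T\overline\K+e^T\Y\Y^*)\le\det(\I+e^T\K)\det(\I+e^T\Y^*\Y).
$$
By Hadamard's inequality the last determinant is at most $\prod_i(1+e^T\pi_i)\le\prod_ie^{T+\pi_i}$. Taking logarithms finishes the proof.
\end{proof}

\section{The Proof of Lemma \ref{lem:couple}}\label{app:couple}

\begin{proof}
Take the nodes from an infinite i.i.d. sequence. Let $N'$ be an independent Poisson variable of mean $N$, and let $\omega'$ consist of the first $N'$ nodes. Then $\omega'$ is a Poisson process of intensity $Nm$, and
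$$
\E|\hat\omega(k)-\hat\omega'(k)|^2=\E|N-N'|\le\sqrt N\le NT^{-1/2}.
$$
It is therefore enough to couple $\omega'$ with $W$.

Cut $\TT$ into $n=\lceil NT^{-2/5}\rceil$ equal arcs $I_l$, and put $\ell=N/n\ge\frac12T^{2/5}$. The variable $\omega'(I_l)-\ell$ is a sum of $\lceil\ell\rceil$ i.i.d. centered variables with bounded fourth moments. By Skorokhod's embedding \cite[Sec.~37]{Bill}, it has the law of $w(S)$, where $w$ is a Brownian motion and $S$ is a stopping time with $\E S=\ell$ and $\mathrm{Var}\,S\le C\ell$. Then
$$
\E(w(S)-w(\ell))^2=\E|S-\ell|\le C\sqrt\ell .
$$
Take the pairs $(\omega'(I_l)-\ell,\sqrt NW(I_l))$ to be independent copies of $(w(S),w(\ell))$. Complete $\omega'$ and $W$ using their conditional laws given these values.

Let $\varphi$ be the function whose value on each arc is the average of $z^{-k}$ over that arc. Then $|\varphi|\le1$ and $\|z^{-k}-\varphi\|_2\le2\pi k/n$. The integrals of $\varphi$ against $\omega'-Nm$ and against $\sqrt NW$ differ by at most $Cn\sqrt\ell\le CNT^{-1/5}$ in mean square. The integral of $z^{-k}-\varphi$ against either of them has mean square
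$$
N\|z^{-k}-\varphi\|_2^2\le CNk^2/n^2\le CNT^{-1/5}y^2k^2 .
$$
Adding these bounds proves the Lemma.
\end{proof}

\end{document}
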